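\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}

\title{Almost linear pure pairs in ordered graphs\\ with an excluded forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two disjoint sets of vertices form a pure pair if all or none of the possible edges between them are present. Scott, Seymour and Spirkl showed that if an $n$-vertex ordered graph contains neither a fixed ordered forest nor its complement as an induced subgraph, then it has a pure pair of size $n^{1-o(1)}$. A construction of Fox shows that one cannot ask for more than $O(n/\log n)$.

We come within a quasi-polylogarithmic factor of Fox's bound: there is always a pure pair of size $n/2^{O((\log\log n)^3)}$. Consequently these graphs have a clique or stable set of size $n^{\Omega(1/(\log\log n)^3)}$.
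\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms have base two. An {\em ordered graph} has a linearly ordered vertex set, and its complement keeps the same order. An ordered graph $G$ is {\em $H$-free} if no order-preserving map embeds $H$ in $G$ as an induced subgraph. Disjoint sets $A,B\subseteq V(G)$ form an {\em anticomplete pair} if no edge joins them, and a {\em pure pair} if they are anticomplete in $G$ or in $\overline G$. The {\em size} of the pair is $\min(|A|,|B|)$.

For unordered graphs, Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} showed that excluding a forest and its complement forces a pure pair of linear size. This fails once the vertices are ordered, by a construction of Fox~\cite{fox} (see~\cite{pure6} for the deduction):

\begin{thm}\label{fox}
There is an ordered forest $T$ such that, for all large $n$, some $T$-free and $\overline T$-free ordered graph on $n$ vertices has only pure pairs of size $O(n/\log n)$.
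\end{thm}

Pach and Tomon~\cite{pt1} matched this bound when the excluded forest is a monotone path. For general forests, the best result we know of is due to Scott, Seymour and Spirkl~\cite{pure6}:

\begin{thm}\label{old}
For every ordered forest $T$ and $c>0$ there exists $\varepsilon>0$ such that the following hold for every $T$-free ordered graph $G$ with $n\ge2$ vertices.
\begin{itemize}
\item If all degrees are less than $\varepsilon n$, then $G$ has an anticomplete pair of size at least $\varepsilon n^{1-c}$.
\item If $G$ is also $\overline T$-free, then $G$ has a pure pair of size at least $\varepsilon n^{1-c}$.
\end{itemize}
\end{thm}

Their proof applies Ramsey's theorem once for each vertex of $T$, and they state no rate for the resulting bound $n^{1-o(1)}$. For the analogous problem on $0/1$-matrices, where there are no edges inside the two sides to avoid, they obtained~\cite{pure7} a bound $n/2^{O((\log n)^{1-1/\rho})}$, with $\rho$ the radius of the excluded tree. Our main result is:

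\begin{thm}\label{main}
For every ordered forest $T$ there exists $C$ such that every $T$-free and $\overline T$-free ordered graph with $n\ge4$ vertices has a pure pair of size at least
$$n/2^{C(\log\log n)^3}.$$
\end{thm}

By \ref{fox}, the exponent $3$ cannot be reduced below $1$. We have not been able to decide whether $1$ is the truth, that is, whether $n/(\log n)^C$ holds.

The first statement of \ref{old} improves in the same way. There $\varepsilon$ has to tend to zero with $c$, as Pach and Tomon~\cite{pt2} showed, but it need only do so quasi-polynomially:

\begin{thm}\label{sparse}
For every ordered forest $T$ there exists $C$ with the following property. Let $0<c\le1/2$ and $\varepsilon=2^{-C(\log(1/c))^3}$. Then every $T$-free ordered graph with $n\ge2$ vertices and at most $\varepsilon n^2$ edges has an anticomplete pair of size at least $\varepsilon n^{1-c}$.
\end{thm}

In the last section we apply \ref{main} to the Erd\H os--Hajnal problem raised at the end of~\cite{pure6}.

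\section{Reduction to one statement}

Both results come from the following.

\begin{thm}\label{tech}
For every ordered tree $T$ with at least three vertices there exists $C\ge1$ with the following property. Let $q\ge2$ and $L\ge\lambda:=2^{C(\log q)^3}$ be integers, and let $G$ be a $T$-free ordered graph with $n$ vertices, where $2\le n<L^q$.
\begin{itemize}
\item If $G$ has at most $n^2/\lambda$ edges, then it has an anticomplete pair of size at least $n/L^C$.
\item If $G$ is also $\overline T$-free, then it has a pure pair of size at least $n/L^C$.
\end{itemize}
\end{thm}

\noindent{\bf Proof of \ref{main} and \ref{sparse}, assuming \ref{tech}.}\ \
Every ordered forest is an induced subgraph of an ordered tree with at least three vertices, so we may assume that $T$ is such a tree. Let $C$ be as in \ref{tech}. For \ref{main}, take $q=\lceil\log n\rceil+1$ and $L=\lceil\lambda\rceil$. For \ref{sparse}, take $q=\lceil C/c\rceil$ and $L=\lceil\lambda n^{1/q}\rceil$. Then $L^C\le(2\lambda)^Cn^c$, so any $\varepsilon\le(2\lambda)^{-C}$ will do; and $\log q=O(\log(1/c))$.~\bbox

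\section{Ranks, and a sketch of the proof}

From now on $T,q,L,G,n$ are as in \ref{tech}, with $V(T)=\{1,\ldots,t\}$ in order and $V=V(G)$. A {\em constant} is a number depending only on $T$. We choose $C$ last, so $L\ge q^C$ exceeds every constant power of $q$ that we meet. Put
$$\kappa=100t^2,\qquad L_i=L^{\kappa^i}\quad(i\ge0).$$
Thus $L_{i+1}=L_i^\kappa$. We write $N(X)$ for the set of vertices with a neighbour in $X$.

Let $I$ be a finite set of integers. The {\em density} of a set $\Omega\subseteq V^I$ is $|\Omega|/n^{|I|}$, and $\Omega$ is {\em rare} if its density is at most $1/L$. Given a family $\mathcal S$ of subsets of $V^I$, order its members greedily, each time taking one that contains as many new tuples as possible. Fix this order once and for all. The {\em $i$-list} of $\mathcal S$ consists of the members whose new tuples have density more than $1/L_i$. A tuple is {\em $i$-covered} by $\mathcal S$ if it lies in a member of the $i$-list. The greedy choice gives:

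\begin{thm}\label{list}
The $i$-list has at most $L_i$ members, and is contained in the $(i+1)$-list. For each $S\in\mathcal S$, the tuples of $S$ that are not $i$-covered have density at most $1/L_i$.
\end{thm}

A {\em rectangle} $X\times Y\subseteq V^2$ is {\em $D$-sparse} in a graph $H$ on $V$ if each vertex of $X$ has fewer than $D$ neighbours in $Y$, and vice versa. The default is $H=G$. We identify a pair $uv$ of distinct vertices with its increasing ordering. Let $d_i(uv)$ be the least $D\in\{1,L,\ldots,L^q\}$ such that $uv$ is $i$-covered by the $D$-sparse rectangles. This exists because $V\times V$ is $L^q$-sparse, and it is nonincreasing in $i$.

The {\em rank} of $uv$ is the least $r$ with $d_r(uv)=1$. Edges have no rank. Every nonadjacent pair has rank at most $m:=\lceil\log q\rceil$, by \ref{list} and since $L_m>n^2$. A pair of small rank lies in a large rectangle with no edges, so our task is to find a pair of bounded rank.

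A {\em system} is a set $\Omega\subseteq V^I$ whose tuples are all strictly increasing or all strictly decreasing. Its {\em blocks} are the sets $B_g(\Omega)=\{x_g:x\in\Omega\}$. It is {\em aligned} if its blocks lie in disjoint intervals of $V$. For a subtree $S$ of $T$, a {\em copy of $S$ in $\Omega$} is a choice of vertices $v_g\in B_g(\Omega)$, for $g\in V(S)$, that are adjacent exactly when their indices are. Since $G$ is $T$-free, there is no copy of $T$ in an aligned system of increasing tuples.

\begin{thm}\label{align}
A system that is not rare, with tuples of length at most $t+1$, has an aligned subsystem of density at least $1/L_1$.
\end{thm}
\Proof
Cut $V$ into at most $L^2$ intervals of size at most $\lceil n/L^2\rceil$. The tuples of the system with two entries in one interval have density at most $(t+1)^2/L^2\le1/(2L)$. Discard them, and take the most common sequence of intervals. This proves \ref{align}.~\bbox

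The next lemma turns the absence of sparse rectangles into large degrees.

\begin{thm}\label{degree}
Let $H$ be a graph on $V$, let $D>0$, let $\Omega$ be a system, and let $h,j$ be distinct indices. Suppose that for no $x\in\Omega$ is $x_hx_j$ $i$-covered by the $D$-sparse rectangles of $H$. Put
$$B(x)=\{x'_j:\ x'\in\Omega,\ x'_g=x_g\text{ for all }g\ne h,j\}.$$
Then the tuples $x\in\Omega$ such that $x_h$ has fewer than $D/L_i$ $H$-neighbours in $B(x)$ have density at most $2/L_i$.
\end{thm}
\Proof
Fix the entries other than $x_h,x_j$; this determines $B=B(x)$. Let $Y$ be the set of vertices with fewer than $D/L_i$ neighbours in $B$, and let $X$ be the set of vertices of $B$ with fewer than $D$ neighbours in $Y$. Counting edges gives $|B\setminus X|\le n/L_i$. The rectangle with sides $X,Y$ is $D$-sparse, so by \ref{list} it contains at most $n^2/L_i$ of our pairs. Hence at most $2n^2/L_i$ of our pairs have $x_h\in Y$. This proves \ref{degree}.~\bbox

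In particular, if $D\ge L$ is a power of $L$ and $d_i(x_hx_j)\ge D$ throughout $\Omega$, then \ref{degree} applies to $G$ with $D/L$ in place of $D$.

Here is the plan. As in~\cite{pure6}, we try to attach a leaf $j$ of $T$ to its neighbour $h$ by finding $X\subseteq B_j$ such that $N(X)$ contains much of $B_h$ and misses much of every other block. A random $X$ does this unless some other block is much more densely joined to $B_j$ than $B_h$ is. In~\cite{pure6} the densities are made roughly equal by Ramsey's theorem. We cannot afford that, because the densities take about $\log n$ values.

The ranks take only about $\log\log n$ values. So we make the ranks equal, and settle for densities that depend on the common ancestor in a binary tree. We show that this configuration essentially cannot occur:
\begin{itemize}
\item The attempt to attach leaves must fail somewhere (section \ref{sec:leaves}).
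\item This forces the densities to grow as we descend the binary tree. It then follows that $V$ has a partition, with a controlled number of parts, such that a typical vertex has very few neighbours in a typical part (section \ref{sec:glue}).
\item The binary tree contains both left and right combs, so the attempt fails both for a leaf whose neighbour is on its right and for a leaf whose neighbour is on its left. These two failures together let us merge parts repeatedly, until we contradict \ref{degree} (sections \ref{sec:chains} and \ref{sec:proof}).
\end{itemize}

\section{Removing leaves}\label{sec:leaves}

Let $r_0=8t\cdot4^{3t}$, and fix an integer $r>r_0$. A {\em window} is a pair $(\alpha,\beta)=(r-3u,r-u)$, where $u=8t\cdot4^k$ and $0\le k<3t$. There are $3t$ windows, and each satisfies
$$\alpha\ge\max(2,r-r_0),\qquad \beta<r,\qquad \beta-\alpha\ge r-\beta+8t.$$
As intervals, they are disjoint, with gaps of length at least two.

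Let $G^*$ be the graph on $V$ whose edges are the pairs that do not have rank at most $r+1$. Thus $G$ is a subgraph of $G^*$.

Fix an order in which to dismantle $T$. Let $I_1=V(T)$, and for $1\le s<t$ let $j_s$ be a leaf of $T[I_s]$, let $h_s$ be its neighbour there, and let $I_{s+1}=I_s\setminus\{j_s\}$. The following notions are relative to a window $(\alpha,\beta)$.
\begin{itemize}
\item A pair is {\em clean} if it is $\alpha$-covered by the $(n/L_\beta)$-sparse rectangles of $G^*$. A system is {\em tidy} if the product of any two of its blocks is $(n/L_\beta)$-sparse in $G^*$.
\item A system $\Psi\subseteq V^{I_s}$ of increasing tuples is an {\em $s$-obstruction} if, for every $X\subseteq B_{j_s}(\Psi)$, the tuples $x\in\Psi$ with
$$x_{h_s}\in N(X),\qquad x_g\notin N(X)\quad\text{for all }g\in I_s\setminus\{h_s,j_s\}$$
have density at most $1/L_\beta$. An increasing tuple of length $|I_s|$, indexed by $I_s$, is {\em $s$-obstructed} if it is $\alpha$-covered by the $s$-obstructions.
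\item A pair $e$ {\em dominates} a pair $f$ if $d_{\beta-1}(e)\ge L_{\beta-1}\,d_{\alpha+2}(f)$.
\end{itemize}
Suppose that the tuples of a system have length at most $t+1$, and all their pairs are clean. By fixing a listed rectangle for each two indices, we obtain a tidy subsystem and lose a factor of at most $L_\alpha^{t^2}$ in density.

In the next two results, $w_s=(\alpha_s,\beta_s)$ for $1\le s<t$ are distinct windows in increasing order.

\begin{thm}\label{obstruct}
The increasing $t$-tuples $x$ such that, for every $s$, the tuple $(x_g:g\in I_s)$ is not $s$-obstructed in $w_s$, form a rare set.
\end{thm}
\Proof
Suppose not, and take an aligned system $\Omega_1$ of such tuples by \ref{align}. Suppose we have $\Omega_s\subseteq V^{I_s}$, consisting of restrictions of tuples of $\Omega_1$, with density more than $1/L_{\alpha_s}$. By \ref{list} it is not an $s$-obstruction; let $X_s\subseteq B_{j_s}(\Omega_s)$ show this. Take the tuples satisfying the displayed condition for $X_s$, and let $\Omega_{s+1}$ be the set of their restrictions to $I_{s+1}$. Its density is more than $1/L_{\beta_s}$, so we can continue.

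Choose a vertex from $\Omega_t$. For $s=t-1,\ldots,1$, choose $v_{j_s}\in X_s$ adjacent to $v_{h_s}$. It has no other neighbour among the vertices already chosen, since these lie in the blocks of $\Omega_{s+1}$. This gives a copy of $T$, a contradiction. This proves \ref{obstruct}.~\bbox

The next argument is a variant of the embedding procedure of Erd\H os and Hajnal~\cite{EH}.

\begin{thm}\label{clean}
The increasing $t$-tuples in which every pair has rank $r$, and no pair is clean in any of $w_1,\ldots,w_{t-1}$, form a rare set.
\end{thm}
\Proof
Suppose not, and take an aligned system $\Omega_1$ of such tuples by \ref{align}. We construct systems $\Omega_2,\ldots,\Omega_t$ inside the product of its blocks. In each tuple of $\Omega_s$, the pairs $x_{h_a}x_{j_a}$ with $a<s$ will be edges of $G^*$, and every other pair will occur in the same positions in some tuple of $\Omega_1$.

Suppose that $\Omega_s$ has density at least $1/L_{\alpha_s-1}$, and apply \ref{degree} to $G^*$ with $(h,j)=(h_s,j_s)$. For a set of tuples of density at least $1/L_{\alpha_s}$, the vertex $x_h$ has at least $n/(L_{\alpha_s}L_{\beta_s})$ $G^*$-neighbours in $B(x)$. Replace $x_j$ by these neighbours in all possible ways. The resulting system $\Omega_{s+1}$ has the required form, and has density at least $L_{\beta_s}^{-3}\ge1/L_{\beta_s+1}$, so we can continue.

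Now $\Omega_t$ has density at least $1/L_r$. For each nonedge of $T$, fix a $1$-sparse rectangle from the $r$-list containing the corresponding pair. This leaves a subsystem of density at least $L_r^{-t^2}$, in which nonedges of $T$ correspond to anticomplete blocks. For $s=1,\ldots,t-1$ in turn, delete the tuples in which $x_{h_s}$ has no $G$-neighbour in the current block $B_{j_s}$. The pairs $x_{h_s}x_{j_s}$ so deleted lie in one $1$-sparse rectangle and are not $(r+1)$-covered. By \ref{list}, each step deletes density at most $1/L_{r+1}$, so some tuple survives. Choosing neighbours in the reverse order gives a copy of $T$, a contradiction. This proves \ref{clean}.~\bbox

From here to the end of section \ref{sec:chains} we fix one window $(\alpha,\beta)$. The following is our version of the covering step of~\cite{pure6}; a similar random choice appears in~\cite{pt2}.

\begin{thm}\label{attach}
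Let $1\le i\le i'<\beta$, and let $\Omega$ be a tidy system of density at least $1/L_{i-1}$. Let $h,j$ be distinct indices, let $J$ be a set of at most $t-2$ other indices, and let $D\ge L$ be a power of $L$. Suppose that for all $x\in\Omega$,
$$d_i(x_hx_j)\ge D,\qquad d_{i'}(x_gx_j)\le L_{i'}D\quad(g\in J).$$
Then there exists $X\subseteq B_j(\Omega)$ with $|X|\le L_{i'+1}n/D$, such that the tuples $x\in\Omega$ with $x_h\in N(X)$ and $x_g\notin N(X)$ for all $g\in J$ have density more than $1/L_{i'+1}$.
\end{thm}
\Proof
Put $M=L_{i'}$. By \ref{degree}, for a set of tuples of density at least $1/M$, the vertex $x_h$ has at least $D/M^2$ neighbours in $B(x)$. The lists that define $d_{i'}$ contain at most $(q+1)M\le M^2$ rectangles in all. For each $g\in J$ choose one of them, and intersect $B_j(\Omega)$ with their sides in position $j$. This gives a family of at most $M^{2t}$ sets. By hypothesis, $B(x)$ is covered by those members of the family in which every $x_g$ ($g\in J$) has fewer than $MD$ neighbours.

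Hence there is one set $S\subseteq B_j(\Omega)$ such that, for a set of tuples of density at least $M^{-2t-1}$, the vertex $x_h$ has at least $D/M^{2t+2}$ neighbours in $S$ and each $x_g$ has fewer than $MD$. Since $\Omega$ is tidy, for a given $x_h$ at most $2tn/L_\beta$ vertices of $B_g(\Omega)$ are adjacent to more than a fraction $1/(2t)$ of its neighbours in $S$. So after discarding density at most $2t^2/L_\beta\le M^{-2t-1}/2$, we may assume that at least half the neighbours of $x_h$ in $S$ are adjacent to no $x_g$.

Put each vertex of $S$ in $X$ independently with probability $1/(2tMD)$. For each remaining tuple, $X$ contains no neighbour of any $x_g$ with probability at least $1/2$. Independently, it contains a neighbour of $x_h$ adjacent to no $x_g$ with probability at least $1/(8tM^{2t+3})$. Thus the expected density of the tuples we want is at least $M^{-4t-5}>2/L_{i'+1}$. By Markov's inequality, $|X|>L_{i'+1}n/D$ with probability at most $1/L_{i'+1}$. So some outcome has both properties. This proves \ref{attach}.~\bbox

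\begin{thm}\label{dominate}
Let $1\le s<t$. The $s$-obstructed tuples in which all pairs are clean and have rank $r$, and no pair $x_gx_{j_s}$ with $g\ne h_s,j_s$ dominates $x_{h_s}x_{j_s}$, form a rare set.
\end{thm}
\Proof
Suppose not. Then there is a tidy system of such tuples, of density at least $1/L_{\alpha+1}$, that lies in one $s$-obstruction and on which $D=d_{\alpha+2}(x_{h_s}x_{j_s})$ is constant. Here $D\ge L$, because $\alpha+2<r$. Now \ref{attach}, with $i=\alpha+2$ and $i'=\beta-1$, contradicts the definition of an obstruction. This proves \ref{dominate}.~\bbox

\section{Gluing at the last vertex}\label{sec:glue}

An increasing or decreasing tuple $(x_1,\ldots,x_k)$ is {\em level} if all its pairs are clean and have rank $r$, and, for $\alpha\le i\le\beta$ and $g<j$, the number $d_i(x_gx_j)$ does not depend on $g$. We denote this number by $d_{i,j}$, and put $D_j=d_{\alpha+2,j}$.

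Suppose that a system of level tuples, of length at most $t+1$, is not rare. Apply \ref{align}, and then fix the numbers $d_{i,j}$ and the relevant listed rectangles. We obtain an aligned, tidy subsystem $\Omega$ of density at least $1/L_{\alpha+3}$, on which every $d_{i,j}$ is constant, and such that $B_g(\Omega)\times B_j(\Omega)$ is $D_j$-sparse for $g<j$. We call such a system {\em prepared}.

Both results of this section hold for increasing tuples and for decreasing tuples. We prove the first case; for the second, number $T$ backwards. If $S$ is a subtree of $T$ with last vertex $z$, the components of $S\setminus z$ are its {\em legs}. The {\em root} of a leg is its neighbour of $z$, and we use the same word for the corresponding vertex of a copy.

\begin{thm}\label{far}
The level $t$-tuples in which $x_jx_{j+1}$ dominates $x_{j-1}x_j$ for all $1<j<t$ form a rare set.
\end{thm}
\Proof
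Suppose not, and take a prepared system $\Omega$ of such tuples. Put $D_1=0$. Then $D_j\ge d_{\beta-1,j}\ge L_{\beta-1}D_{j-1}$ for $2\le j\le t$. Since $\beta-4t\ge\alpha+3$, the following gives a copy of $T$, and hence a contradiction.

\step{1}{If $S$ is a subtree of $T$ with $s$ vertices, then there is a copy of $S$ in every $\Omega'\subseteq\Omega$ of density at least $1/L_{\beta-4s}$.}
We use induction on $s$, the case $s=1$ being trivial. Let $s\ge2$, and let $z$ be the last vertex of $S$. Call $v\in B_z(\Omega')$ {\em bad} for a leg $Q$ if some set $Z(v)$ of at most $t^2D_{z-1}$ vertices meets the image of $Q$ in every copy of $S[V(Q)\cup\{z\}]$ in $\Omega'$ that maps $z$ to $v$.

If some $v$ is bad for no leg, we can attach the legs to $v$ one at a time, because the earlier legs have at most $t^2D_{z-1}$ neighbours in the blocks of the next one. So we may assume that, for some leg $Q$, the tuples with $x_z$ bad for $Q$ have density at least $1/L_{\beta-4s+1}$.

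Apply \ref{attach} to these tuples, with $i=i'=\beta-4s+2$ and $j=z$, with $h$ the root of $Q$ and $J=V(Q)\setminus\{h\}$, and with $D=d_{i,z}\ge L_{\beta-1}D_{z-1}$. We obtain a set $X$ of bad vertices, and
$$\Big|\bigcup_{v\in X}Z(v)\Big|\le t^2nL_{i+1}/L_{\beta-1}.$$
From the tuples given by \ref{attach}, discard those with an entry in this union. As $i+1\le\beta-5$, the rest have density at least $1/L_{i+2}=1/L_{\beta-4(s-1)}$. By induction there is a copy of $Q$ in the system they form. Its root has a neighbour $v\in X$, its other vertices have none, and it avoids $Z(v)$. This is a contradiction, and proves (1) and hence \ref{far}.~\bbox

Put $\Gamma=L_{r+3}$. For $E>0$ and a partition $\mathcal P$ of $V$ into at most $L_{r+2}$ parts, consider the set of all $(u,v)\in V^2$ such that $v$ has fewer than $E$ neighbours in the part containing $u$. An ordered pair is {\em $E$-separated} if it is $(\alpha+5)$-covered by the family of these sets, as $\mathcal P$ varies.

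\begin{thm}\label{near}
The level $(t+1)$-tuples such that $D_j\ge\Gamma D_{j+1}$ for $2\le j\le t$, and $(x_g,x_j)$ is not $\Gamma D_{j+1}$-separated for any $g<j\le t$, form a rare set.
\end{thm}
\Proof
Suppose not, and take a prepared system $\Omega$ of such tuples. Put $E_j=\Gamma D_{j+1}$, $M=L_{\alpha+4}$ and $\mu_s=(20t)^s/M$. It suffices to prove the following, since $\Omega$ has density at least $\mu_t$.

\medskip\noindent
{\em Let $S$ be a subtree of $T$ with $s$ vertices and last vertex $z$. Let $\Omega'\subseteq\Omega$ have density at least $\mu_s$, and let $F$ be a graph on $V$ with at most $E_zn/M^2$ edges. Then some copy of $S$ in $\Omega'$ is a stable set of $F$.}
\medskip

We use induction on $s$, and may assume that $s\ge2$; thus $E_z\le D_z$. At most $2tn/M^2$ vertices have $F$-degree at least $E_z/t$. Delete the tuples containing one, which have density at most $1/M$, and call the remaining system $\Omega''$.

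Put $p=2tL_{r+2}D_z$. For each leg $Q$, choose a maximal multiset of $F$-stable copies of $Q$ in $\Omega''$ such that:
\begin{itemize}
\item each vertex is the root of at most $p$ of them, and those with the same root are otherwise disjoint; and
\item each vertex is a non-root vertex of at most $M^2p$ of them.
\end{itemize}
(Repetition can only occur when $Q$ has one vertex.) A vertex is {\em full} for $Q$ if it is the root of $p$ chosen copies.

\step{1}{For each leg $Q$, with root $h$, the tuples of $\Omega''$ in which $x_h$ is not full for $Q$ have density less than $2\mu_{s-1}$.}
Suppose not. At most $tn/M^2$ vertices attain the bound in the second bullet. Discarding the tuples that contain one leaves density at least $\mu_{s-1}$. Add to $F$ the edges from the root of each chosen copy of $Q$ to its other vertices. If $z'$ is the last vertex of $Q$, the number of edges is now at most
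$$E_zn/M^2+tpn\le3t^2L_{r+2}D_zn\le\Gamma D_zn/M^2\le E_{z'}n/M^2.$$
By induction we find a copy of $Q$ that can be added to the multiset, a contradiction. This proves (1).

\medskip
Let $\mathbf v=(v_Q)$ assign a vertex to each leg. If every $v_Q$ is full for $Q$, a {\em selection} at $\mathbf v$ consists of one chosen copy of each leg $Q$, rooted at $v_Q$. Call $\mathbf v$ {\em good} if every $v_Q$ is full for $Q$, and at least half the selections have no $G^*$-edge between different legs.

\step{2}{The assignments $\mathbf v$ in which every $v_Q$ is full for $Q$, but which are not good, have density at most $1/M$.}
Choose the vertices $v_Q$ uniformly and independently. When $v_Q$ is full, take a uniformly random chosen copy rooted there. A given vertex appears in a given position with probability at most $M^2/n$, and different legs are independent. Since $\Omega$ is tidy, a $G^*$-edge between different legs appears with probability at most $t^2M^4/L_\beta\le1/(2M)$. This proves (2).

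\medskip
A {\em certificate} assigns a $1$-sparse rectangle from the $(r+1)$-list to each two indices in different legs. A copy of a leg {\em fits} a certificate if each of its vertices lies in the appropriate side of every rectangle involving its index. Copies of different legs that fit the same certificate are anticomplete.

There are at most $L_{r+1}^{t^2}$ certificates. So for good $\mathbf v$ we can fix a certificate $\rho(\mathbf v)$ that is fitted by all the copies in at least a fraction $1/L_{r+2}$ of the selections. Then each $v_Q$ is the root of at least $p/L_{r+2}=2tD_z$ chosen copies that fit $\rho(\mathbf v)$.

Take a leg $Q$ with root $h$, and fix $v_{Q'}$ for all other legs $Q'$. Classify $v_Q\in V$ by the value of $\rho(\mathbf v)$, with one extra class for when $\mathbf v$ is not good. This partitions $V$ into at most $L_{r+2}$ parts. Now let $\mathbf v$ be the entries of $x\in\Omega''$ at the roots. Since $(x_h,x_z)$ is not $E_z$-separated, \ref{list} shows that the tuples in which $x_z$ has fewer than $E_z$ neighbours in the part containing $x_h$ have density at most $1/M$.

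Since $2t\mu_{s-1}+(t+2)/M<\mu_s$, some $x\in\Omega''$ avoids all these exceptions and those of (1) and (2). So there is a certificate $\rho$ such that, for every leg $Q$, the vertex $x_z$ has at least $E_z$ neighbours that are each the root of at least $2tD_z$ chosen copies of $Q$ fitting $\rho$.

Map $z$ to $x_z$, and add the legs one at a time. The vertices used so far have fewer than $E_z$ $F$-neighbours in all, so we can choose the next root outside them. The other vertices of its copy must avoid these $F$-neighbours, and also the $G$-neighbours of $x_z$ in the blocks of the leg. That excludes fewer than $E_z+tD_z\le2tD_z$ vertices, each of which spoils at most one copy. So a suitable copy fitting $\rho$ exists. The result is an $F$-stable copy of $S$. This proves \ref{near}.~\bbox

\section{Chains}\label{sec:chains}

Put $\nu=\kappa^{r-\beta+4}+1$. This is bounded by a constant, and $L_{\beta-1}^\nu>\Gamma$. An increasing tuple $x$ is a {\em chain} if its indices can be divided into one index $j$ and nonempty sets $J_0,\ldots,J_\nu$, each of size at most $2t$, so that the following hold for some $D\in\{1,L,\ldots,L^q\}$.
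\begin{itemize}
\item For each $g\in J_0$, the pair $(x_j,x_g)$ is $\Gamma D'$-separated for some $D'\in\{1,L,\ldots,D\}$.
\item For $0\le a<\nu$ and each $h\in J_{a+1}$, there is an $s$-obstructed subtuple, for some $s$, that has $x_j$ in position $j_s$, has $x_h$ in position $h_s$, and has all its other entries indexed by $J_a$.
\item For each $g\in J_\nu$ we have $d_{\beta-1}(x_jx_g)\ge\Gamma^{2\nu+3}D$.
\end{itemize}

\begin{thm}\label{chain}
The chains of any given length form a rare set.
\end{thm}
\Proof
Suppose not. Fix all the choices made in the definition, together with the listed partitions and obstructions that witness the first two bullets. This leaves a system $\Omega$ of density at least
$$L_{\alpha+5}^{-8t\nu}\ge1/L_{\beta-2},$$
because $8t\nu\le\kappa^{r-\beta+5}\le\kappa^{\beta-\alpha-7}$. Let $B=B_j(\Omega)$ and $A=\min(\Gamma,n)$.

The partitions from the first bullet have a common refinement $\mathcal P$ with at most $A$ parts, each of size at most $3n/A$. Indeed, if $n\le\Gamma$ we take singletons. Otherwise their coarsest common refinement has at most $\Gamma/2$ parts, and we cut these into pieces of size at most $\lceil2n/\Gamma\rceil$. Put
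$$E_a=(4t\Gamma)^a\Gamma D,\qquad b_a=A/L_{\beta-1}^a\qquad(0\le a\le\nu).$$

Given $x\in\Omega$, let $\mathcal P_0=\mathcal P$. Let $\mathcal H_a$ be the set of $P\in\mathcal P_a$ such that some $x_g$ with $g\in J_a$ has at least $E_a$ neighbours in $P\cap B$, and let $\mathcal P_{a+1}=\mathcal P_a\setminus\mathcal H_a$. Note that $\mathcal P_a$ depends only on the entries indexed by $J_0\cup\cdots\cup J_{a-1}$, and that $|\mathcal H_0|\le b_0$.

\step{1}{For $0\le a<\nu$, the tuples with $|\mathcal H_a|\le b_a$ and $|\mathcal H_{a+1}|>b_{a+1}$ have density at most $256t^2L_{\beta-1}/L_\beta$.}
For each such tuple there exists $h\in J_{a+1}$ such that $x_h$ has at least $E_{a+1}$ neighbours in $P\cap B$ for at least $\max(1,b_{a+1}/(2t))$ parts $P\in\mathcal H_{a+1}$. Fix $h$, and fix the entries indexed by $J_0\cup\cdots\cup J_{a-1}$. Select each member of $\mathcal P_a$ independently with probability $1/(2\max(1,b_a))$. Then put each vertex of $B$ lying in a selected part into $X$, independently with probability $1/E_{a+1}$.

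Consider one of the tuples in question. With probability at least $1/2$, no member of $\mathcal H_a$ is selected. Independently, with probability at least $1/(8tL_{\beta-1})$, one of the parts just found for $x_h$ is selected. Suppose that both happen. Among the vertices of $B$ in selected parts, at most $2tAE_a\le E_{a+1}/2$ have a neighbour $x_g$ with $g\in J_a$, and at least $E_{a+1}/2$ others are adjacent to $x_h$. So with conditional probability at least $\frac12\cdot\frac14$, the set $X$ contains none of the former and at least one of the latter.

Thus, with probability at least $1/(128tL_{\beta-1})$, we have $x_h\in N(X)$ and $x_g\notin N(X)$ for all $g\in J_a$. But for every $X\subseteq B$, the obstruction fixed for $h$ shows that this holds on a set of density at most $1/L_\beta$ in the coordinates not yet fixed. Averaging, and summing over $h$, proves (1).

\medskip
By (1), after discarding density at most $1/L_{\beta-1}$ we may assume that $|\mathcal H_a|\le b_a$ for all $a$. In particular $\mathcal H_\nu=\emptyset$, since $b_\nu<1$. By the first bullet, the part containing $x_j$ is not in $\mathcal H_0$. The sets $\mathcal H_1,\ldots,\mathcal H_\nu$ do not depend on $x_j$, and their members contain at most $\sum_{a\ge1}3nb_a/A\le6n/L_{\beta-1}$ vertices. So we may keep a system $\Omega'$, of density at least
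$$1/L_{\beta-2}-7/L_{\beta-1}>2/L_{\beta-1},$$
in which $x_j$ always lies in a member of $\mathcal P_\nu$.

Choose $h\in J_\nu$, and define $B(x)$ for $\Omega'$ as in \ref{degree}. Then $B(x)$ lies in $B$ and in the union of $\mathcal P_\nu$. As $\mathcal H_\nu=\emptyset$, the vertex $x_h$ has fewer than $AE_\nu\le\Gamma^{2\nu+2}D$ neighbours in $B(x)$. But by \ref{degree} and the third bullet, for some $x\in\Omega'$ it has at least $\Gamma^{2\nu+3}D/(LL_{\beta-1})\ge\Gamma^{2\nu+2}D$. This contradiction proves \ref{chain}.~\bbox

\section{The proof of the main theorem}\label{sec:proof}

An {\em array of depth $\ell$} in an ordered set is a family of elements indexed by $\{0,1\}^\ell$, increasing in the lexicographic order. The {\em meet} of two entries is the longest common prefix of their indices. We regard the entries as the leaves of a complete binary tree. The {\em shape} of a set of entries is the isomorphism type of the plane rooted binary tree that it spans, after vertices with one child are suppressed. A {\em subarray} is a set of entries whose shape is a complete binary tree.

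We need two Ramsey-type facts. The first follows from work of Deuber~\cite{deuber} and Milliken~\cite{milliken}. In this form it is obtained by applying \cite[Theorem 1]{BP} once for each shape.

\begin{thm}\label{treeramsey}
For all $\ell_1,k,c$ there exists $\ell$ such that, if the sets of at most $k$ entries of an array of depth $\ell$ are coloured with $c$ colours, then there is a subarray of depth $\ell_1$ in which the colour of such a set depends only on its shape.
\end{thm}

The second is an application of dependent random choice (see~\cite{FS}).

\begin{thm}\label{drc}
Let $\ell\ge1$ and $Q\ge2$. Colour the pairs of an ordered set of size at least $Q^{2^\ell(c\ell+1)^2}$ with $Q$ colours, and divide the colours into $c$ classes. Then there is an array of depth $\ell$ in which the colour of a pair depends only on its meet, and all the colours lie in one class.
\end{thm}
\Proof
Put $k=2^\ell$ and $K_e=Q^{k(e+1)^2}$. Let $\ell_1,\ldots,\ell_c\in\{0,\ldots,\ell\}$ have sum $e$. We show by induction on $e$ that every set of size at least $K_e$ contains, for some $a$, such an array of depth $\ell_a$ with all its colours in class $a$. This is trivial if some $\ell_a$ is zero.

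Otherwise take subsets $A,B$ of size $K_e/Q$, with all of $A$ before all of $B$. Some colour, say red in class $a$, appears on at least a fraction $1/Q$ of the pairs between them. Choose $s=k(e+1)$ independent uniform elements of $B$, and let $A'$ be their common red neighbourhood in $A$. By convexity, the expected size of $A'$ is at least $|A|Q^{-s}\ge2K_{e-1}$. The expected number of $k$-tuples from $A'$ with fewer than $K_{e-1}$ common red neighbours in $B$ is at most
$$|A|^k(K_{e-1}/|B|)^s\le Q^{s^2-(k(2e+1)-1)s}\le1.$$
Deleting one element from each such tuple, we find a set $A''\subseteq A$ of size at least $K_{e-1}$ in which every $k$-tuple has at least $K_{e-1}$ common red neighbours in $B$.

Apply the inductive hypothesis to $A''$, with $\ell_a$ reduced by one. We are done unless it gives an array of depth $\ell_a-1$ in class $a$. In that case apply it again, to the common red neighbourhood of this array in $B$. Again we are done, or we obtain a second such array, and the two together form one of depth $\ell_a$. This proves \ref{drc}.~\bbox

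A {\em cascade of rank $r$} is an array in $V$ in which every pair has rank $r$, and the numbers $d_{r-r_0},\ldots,d_r$ of a pair depend only on its meet. A subarray of a cascade is a cascade. Call a tuple {\em $r$-exceptional} if it belongs to one of the rare sets in \ref{obstruct}, \ref{clean}, \ref{dominate}, \ref{far}, \ref{near} or \ref{chain}, for some choice of windows. For each $r$, the number of these sets and the length of their tuples are bounded by constants.

\begin{thm}\label{cascade}
There is a constant $\ell$ such that, for all $r>r_0$, every cascade of rank $r$ and depth $\ell$ contains an $r$-exceptional tuple.
\end{thm}
\Proof
Suppose that a cascade of large depth contains none. Colour each set of at most $t$ entries by recording, for every window, which of the following hold:
\begin{itemize}
\item it is a clean pair;
\item it is $s$-obstructed when listed in increasing order (for each $s$);
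\item it is a triple $\{u,v,z\}$ in which $uv$ dominates $vz$ (for each ordering $u,v,z$);
\item it is a triple $\{u,v,z\}$ in which $(u,v)$ is $\Gamma d_{\alpha+2}(vz)$-separated (for each ordering).
\end{itemize}
By \ref{treeramsey} we may assume that the colour depends only on the shape, and that the depth is still as large a constant as we wish.

A {\em comb} is a monotone sequence of entries $(x_1,\ldots,x_k)$ in which, for $g<j$, the meet of $x_g,x_j$ does not depend on $g$. These meets get strictly shorter as $j$ increases. An increasing comb is a {\em right comb}, and a decreasing one is a {\em left comb}. Subsequences of combs are combs, and all combs of the same kind and length have the same shape.

\step{1}{There is a window in which all pairs are clean, and there exist $s,s'$ such that in this window all right combs of length $|I_s|$ are $s$-obstructed, and all left combs of length $|I_{s'}|$, listed in increasing order, are $s'$-obstructed.}
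In each window, either all pairs are clean or none is. By \ref{clean}, the second happens for at most $t-2$ windows. By \ref{obstruct}, applied to a right comb of length $t$, at most $t-2$ windows have no suitable $s$. The same holds for $s'$. As there are $3t$ windows, this proves (1).

\medskip
Fix this window. All combs are now level tuples.

\step{2}{We have $h_s>j_s$ and $h_{s'}<j_{s'}$, and $|I_s|,|I_{s'}|\ge3$. If the meet of a pair $e$ extends the meet of a pair $f$ by $k\ge1$ digits, then $d_{\beta-1}(e)\ge L_{\beta-1}^k\,d_{\alpha+2}(f)$.}
Take a right comb indexed by $I_s$. By \ref{dominate}, some pair $x_gx_{j_s}$ dominates $x_{h_s}x_{j_s}$. Write these three entries as a right comb $(u,v,z)$. A pair cannot dominate one with the same meet, and $uz,vz$ have the same meet. So one of the two pairs is $uv$, and the other has the meet of $vz$.

If $vz$ dominates $uv$, then the same is true in every right comb of length three. Then every right comb of length $t$ is exceptional, by \ref{far}. Hence the dominating pair is $uv$, and $x_{h_s}=z$. This gives $h_s>j_s$, and shows that $uv$ dominates $vz$ in every right comb $(u,v,z)$.

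The same argument for left combs gives $h_{s'}<j_{s'}$, and shows that $uv$ dominates $vz$ in every left comb $(u,v,z)$. So $e$ dominates $f$ whenever the meet of $e$ properly extends that of $f$. Applying this one digit at a time, and using $d_{\alpha+2}\ge d_{\beta-1}$, proves (2).

\step{3}{In every comb $(u,v,z)$, the pair $(u,v)$ is $\Gamma d_{\alpha+2}(vz)$-separated.}
Take a comb of the same kind, of length $t+1$, whose successive meets differ in length by $\nu$. By (2) it satisfies $D_j\ge\Gamma D_{j+1}$. Since it is not exceptional, \ref{near} gives $g<j\le t$ such that $(x_g,x_j)$ is $\Gamma D_{j+1}$-separated. The triple $(x_g,x_j,x_{j+1})$ has the same shape as $(u,v,z)$. This proves (3).

\medskip
It remains to build a chain. Let $v$ be the entry with index $0101\cdots$, and let $W_k$ be the set of entries whose meet with $v$ has length $k$. These sets are ordered as
$$W_1<W_3<\cdots<v<\cdots<W_2<W_0.$$
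Let $D=d_{\alpha+2}(vz)$ for $z\in W_1$, and put $k_0=1+\nu(2\nu+3)$. Suppose that $y\in W_k$ with $k\ge k_0$. Then $(v,y,z)$ is a comb if $z\in W_0$ and $k$ is even, or if $z\in W_1$ and $k$ is odd. So (2) and (3) show that $(v,y)$ is $\Gamma D'$-separated for some $D'\in\{1,L,\ldots,D\}$, and that
$$d_{\beta-1}(vy)\ge L_{\beta-1}^{k-1}D\ge\Gamma^{2\nu+3}D.$$

Put $k_1=k_0+4t(\nu+1)$; we may assume that the depth exceeds $k_1+t$. For $0\le a\le\nu+1$, let $\Lambda_a$ be the interval of integers $[k_0+2ta,\,k_1-2ta]$. For $0\le a\le\nu$, let $k$ be the largest odd number in $\Lambda_a$, and choose:
\begin{itemize}
\item a right comb in $W_k$, with one entry for each $g\in I_s$ with $g<j_s$;
\item for each $g\in I_s$ with $j_s<g<h_s$, an entry from a different set $W_{k'}$ with $k'$ even and $\max\Lambda_{a+1}<k'<k$;
\item for each $g\in I_s$ with $g>h_s$, an entry from a different set $W_{k'}$ with $k'\in\Lambda_a$ even and $k'<\min\Lambda_{a+1}$.
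\end{itemize}
Together with $v$ and any $y\in W_{k'}$, where $k'\in\Lambda_{a+1}$ is even, these entries form a right comb with $v$ in position $j_s$ and $y$ in position $h_s$. By (1), it is $s$-obstructed. Make the mirror-image choice for $s'$, with the parities exchanged; this deals with odd $k'\in\Lambda_{a+1}$.

Let $Y_a$ be the set of all entries chosen for $a$. Then $1\le|Y_a|\le2t$, and $Y_a$ lies in the union of the sets $W_{k'}$ with $k'\in\Lambda_a\setminus\Lambda_{a+1}$. Consequently $v$ and $Y_0,\ldots,Y_\nu$ form a chain, which is exceptional. This proves \ref{cascade}.~\bbox

\noindent{\bf Proof of \ref{tech}.}\ \
If $n\le L^C$, two vertices suffice; in the first case we can choose them nonadjacent. So assume that $n>L^C\ge L_{r_0+1}$. In the first case we consider only $G$. In the second we consider both $G$ and $\overline G$, which are both $T$-free, and define ranks in each of them separately.

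Suppose that some pair has rank at most $r_0$ in a graph under consideration. Then it lies in a $1$-sparse rectangle of density more than $1/L_{r_0}$. Both sides have more than $n/L_{r_0}$ vertices, so they have disjoint subsets of size at least $n/(3L_{r_0})\ge n/L^C$, as required. We may therefore assume that every rank $r$ satisfies $r_0<r\le m$.

Let $\ell$ be as in \ref{cascade}, and put
$$Q=2m(q+1)^{r_0},\qquad K=Q^{2^\ell(2m\ell+1)^2}.$$
Since $m=\lceil\log q\rceil$, we have $K=2^{O((\log q)^3)}$. Choose a uniformly random set $U$ of $K$ vertices. A rare set of $k$-tuples has, in expectation, at most $K^k/L$ members in $U$. There are $O(m)$ rare sets to consider, all with $k$ bounded by a constant. So for large $C$, the expected number of exceptional tuples in $U$ is less than $1/2$. In the first case, the expected number of edges in $U$ is at most $K^2/\lambda\le1/2$. Hence we can choose $U$ with no exceptional tuple, and in the first case with no edge.

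Each pair from $U$ is nonadjacent in exactly one of the graphs under consideration. Colour it by that graph, its rank $r$ there, and its numbers $d_{r-r_0},\ldots,d_{r-1}$ there. This uses at most $Q$ colours, which fall into at most $2m$ classes according to the graph and the rank. By \ref{drc}, $U$ contains a cascade of depth $\ell$ in one of the graphs, contrary to \ref{cascade}. This proves \ref{tech}.~\bbox

\section{Conclusion}

Pach and Tomon~\cite{pt2} proved that excluding a monotone path and its complement forces a clique or stable set of polynomial size. Nguyen, Scott and Seymour~\cite{NSS} extended this to a larger family, which includes the ordered forests that can be dismantled by repeatedly deleting a first or last vertex of degree at most one. For arbitrary ordered forests, \ref{main} gives a bound that is close to polynomial:

\begin{thm}\label{EH}
For every ordered forest $T$ there exists $c>0$ such that every $T$-free and $\overline T$-free ordered graph with $n\ge4$ vertices has a clique or stable set of size at least $n^{c/(\log\log n)^3}$.
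\end{thm}
\Proof
Let $\delta=2^{-C(\log\log n)^3}$, with $C$ as in \ref{main}. Every set of at least $4\delta^{-k}$ vertices contains an induced cograph with $2^k$ vertices. This follows by induction on $k$: take a pure pair in the set, and find a cograph in each of its sides. Cographs are perfect, so there is a clique or stable set of size at least $2^{k/2}$. Taking $k=\lfloor\log(n/4)/\log(1/\delta)\rfloor$ gives the result for large $n$, and we can reduce $c$ to cover the rest. This proves \ref{EH}.~\bbox

The question that \ref{main} leaves open is whether there is always a pure pair of size $n/(\log n)^C$. Sections 3--6 and \ref{cascade} only need $L$ to be a constant power of $q$, and so they work at the polylogarithmic scale. The additional loss comes entirely from finding the cascade in \ref{drc}. For instance, replacing the exponent $O(c^2)$ there by $O(c)$ would reduce the exponent $3$ in \ref{main} to $2$.

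\begin{thebibliography}{99}
\bibitem{BP} M. Bodirsky and D. Piguet, ``Finite trees are Ramsey under topological embeddings'', arXiv:1002.1557.
\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear anticomplete pairs'', {\em Advances in Math.} {\bf 375} (2020), 107396.
\bibitem{deuber} W. Deuber, ``A generalization of Ramsey's theorem for regular trees'', {\em J. Combinatorial Theory, Ser. B} {\bf 18} (1975), 18--23.
\bibitem{EH} P. Erd\H os and A. Hajnal, ``Ramsey-type theorems'', {\em Discrete Applied Math.} {\bf 25} (1989), 37--52.
\bibitem{fox} J. Fox, ``A bipartite analogue of Dilworth's theorem'', {\em Order} {\bf 23} (2006), 197--209.
\bibitem{FS} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures and Algorithms} {\bf 38} (2011), 68--99.
\bibitem{milliken} K. Milliken, ``A Ramsey theorem for trees'', {\em J. Combinatorial Theory, Ser. A} {\bf 26} (1979), 215--237.
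\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour, ``Induced subgraph density. IV. New graphs with the Erd\H os--Hajnal property'', arXiv:2307.06455.
\bibitem{pt1} J. Pach and I. Tomon, ``Ordered graphs and large bi-cliques in intersection graphs of curves'', {\em European J. Combinatorics} {\bf 82} (2019), 102994.
\bibitem{pt2} J. Pach and I. Tomon, ``Erd\H os--Hajnal-type results for ordered paths'', arXiv:2004.04594.
\bibitem{pure6} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VI. Excluding an ordered tree'', arXiv:2009.10671.
\bibitem{pure7} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VII. Homogeneous submatrices in $0/1$-matrices with a forbidden submatrix'', arXiv:2101.03537.
\end{thebibliography}

\end{document}
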